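\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\step}[1]{\noindent$[\textrm{#1}]$}

\begin{document}
\title{General relativity as a causal graph dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove that Einstein's equations are the continuum limit of one causal graph dynamics, with finitely many states and bounded degree. The dynamics starts from a finite graph that samples the Cauchy data, in a chosen gauge, at resolution $1/N$. Space-time is read from the partial order of its rewriting events alone: longest chains give proper times, and numbers of events give volumes. At scale $\ell/N$ the error, relative to that scale, is at most a constant times a negative power of $\ell$. This holds for every pair of events, and no dependency ever leaves the light cone. The same rule serves for all compact regions of all globally hyperbolic vacuum space-times with a closed orientable Cauchy surface, and its events do not depend on the order in which it is applied. The result extends to all effective symmetric hyperbolic equations that respect their own light cones. The events of a Cellular Automaton on a grid admit no such limit.

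\medskip
{\bf Keywords.} {\em Causal graph dynamics, Interaction nets, Causal sets, Causal invariance, Isotropy, Einstein equations, Continuum limit.}
\end{abstract}

\section{Introduction}

\noindent{\em A question.} Arrighi and Dowek \cite{AD} introduced causal graph dynamics as the evolutions of labelled graphs in which information has a bounded speed, this speed being measured in a graph that itself evolves. General relativity has the same circular structure, and it is one of the two scenarios by which they motivate their definition. They also call for a new look at the anisotropy suspected of Cellular Automata. Wolfram \cite{NKS,Wolfram} has put forward a sharper expectation: some finite rewriting rule, whose outcome does not depend on the order of its applications, should have a network of events that looks from afar like a solution of Einstein's equations. Is there such a rule?

Any universal rule can integrate the equations and write the result in its labels. What is asked here is that the geometry be that of the events themselves, as in causal set theory \cite{BLMS,BG}. The dependencies between events should give the light cones, the longest chains of events should give proper time, and the number of events should give volume.

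\medskip
\noindent{\em Three obstacles.} The first is anisotropy. The velocities available in a periodic graph form a polytope \cite{Fritz}, and a graph of finite degree cannot be attached to a Poisson process in a Lorentz-invariant way \cite{BHS}. The second is the speed of light. The dependency cone of a convergent numerical scheme must contain the physical one, and in the usual schemes it is wider by a fixed factor. Here the two must coincide. The third is that the computation cannot be hidden. Each of its steps is an event, which contributes to volumes and chains like any other.

\medskip
\noindent{\em Two approaches.} One line of work starts from a geometry and discretizes it. Poisson sprinklings recover proper time and volume \cite{BG}, but their degree is unbounded. In the Euclidean plane, graphs of bounded degree are known to approximate distances \cite{PPS,BI,Squishy,PT}, notably by means of sparse `highways' at all scales. In these works the geometry is given in advance. {\em Our aim is to have it produced from Cauchy data, by a local rule.}

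The other line starts from rules. Bolognesi \cite{Bolognesi} explores the causal sets of simple programs by experiment. Leuenberger \cite{Leuenberger} approximates flat space-time by interlacing boosted lattices. Arrighi, Costes and Maignan \cite{ACM} develop asynchronous causal rewriting and exhibit an analogue of time dilation. Gorard \cite{Gorard} argues that Einstein's equations follow from the independence of the update order together with assumptions on the limit, such as the preservation of its dimension. He also compares rewriting with numerical relativity \cite{GorardCauchy}. To our knowledge, no finite rule has been proved to have causal sets that converge to the solutions of Einstein's equations. {\em Our aim is to provide one, assuming nothing about the limit.}

\medskip
\noindent{\em An answer.} We construct a rule and an exponent $c>0$ such that any two events $e,e'$, lying $\ell\geq1$ discreteness units apart, satisfy
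$$N\tau(e,e')-C\ell^{1-c}\;\leq\;\textrm{longest chain from $e$ to $e'$}\;\leq\;N\tau(e,e'),$$
where $\tau$ is proper time in the solution. Regions of size $\ell$ contain the right number of events, up to $C\ell^{4-c}$. The constant $C$ does not depend on $N$, so that the geometry is correct at all scales between the discreteness scale and the size of the universe.

This is an existence theorem. The rule is engineered, and it is specified by programs rather than by a table. Like a numerical code, its initial graph is prepared for a given gauge, duration and range of values of the fields. Some of our tools are classical: interaction nets \cite{Lafont}, process networks \cite{Kahn,Lamport}, the stability arguments of Friedrichs \cite{Friedrichs} and Strang \cite{Strang}, and the idea of highways. What we add is a difference scheme that communicates within the light cone, a Lorentzian system of highways that follows a changing metric, and an accounting under which the computation is part of the geometry that it computes.

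\medskip
\noindent{\em This paper.} Section \ref{sec:dyn} defines the rules and their causal sets. Section \ref{sec:limit} defines continuum limits and states the main results, Theorems \ref{th:main} and \ref{th:gr}. Section \ref{sec:scheme} solves the field equation within its light cone. Section \ref{sec:network} builds the rule and the initial graphs, and Section \ref{sec:geometry} proves that they converge. Section \ref{sec:cons} draws three consequences, and Section \ref{sec:conclusion} summarizes and lists open problems.

\section{Dynamics and their causal sets}\label{sec:dyn}

\subsection{Interaction rules}

Graphs are as in \cite{AD}. Vertices have a name in an uncountable set $\mathcal V$, a state, and boundedly many numbered ports. Each port belongs to at most one edge. We use a particularly simple kind of dynamics, taken from \cite{Lafont}.

\begin{definition}[Interaction rule]
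An {\em interaction rule} has a finite set of states, divided into {\em heads} and {\em cells}. A head and a cell whose first ports are joined by an edge form an {\em active pair}. For each head state and cell state, the rule gives a finite graph, and a one-to-one map from the other ports of the pair to free ports of this graph. To {\em fire} the pair is to replace it by that graph, moving the ends of the remaining edges along that map.
\end{definition}

Distinct active pairs are disjoint. We write $F(G)$ for the result of firing all the active pairs of $G$.

\begin{proposition}[Interaction rules are causal]
For a suitable naming of the vertices, $F$ is a causal graph dynamics in the sense of \cite{AD}, with finitely many states.
\end{proposition}
\begin{proof}
Let $k_0$ bound the number of vertices created by a firing, and fix a bijection $(v,i)\mapsto v.i$ from $\mathcal V\times\{0,\ldots,k_0\}$ to $\mathcal V$. Rename each surviving vertex $v$ as $v.0$, and call $v.1,v.2,\ldots$ the vertices created from the head $v$. Edges keep their orientation.

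\step{Dynamics} A renaming $R$ has the conjugate $R'(v.i)=R(v).i$. Freshness holds because $v.i\in F(G)$ implies $v\in G$.

\step{Causality} If $v.i$ occurs in some image, its only antecedent is $v$, since the other vertices can be renamed. Its state and edges are determined by the disk of radius $3$ around $v$. Each $v$ has at most $k_0+1$ successors. \qed
\end{proof}

\begin{definition}[Causal set]
The {\em events} of $G$ are the firings that occur along $G,F(G),F^2(G),\ldots$ The order $\prec$ is the transitive closure of the relation `$e$ creates a vertex that $e'$ removes'. We let $\ch(e,e')$ be the largest $n$ such that $e=e_0\prec\cdots\prec e_n=e'$, and $0$ if there is no such chain.
\end{definition}

An event has at most two immediate predecessors and $k_0$ immediate successors. Firing a pair leaves the other active pairs active, and any two such firings commute. Hence every schedule that eventually fires each active pair yields the same causal set. This is the property called causal invariance in \cite{NKS,Gorard}.

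\subsection{Networks of machines}

We will specify rules in a more convenient language.

\begin{definition}[Network]
A {\em machine} is a finite automaton, its {\em program}, with a fixed number of registers. A register holds a stack, or one end of a first-in first-out {\em channel}. In one {\em step} the machine removes a symbol from a stack or channel that is determined by its state, and waits if that channel is empty. It then changes state, and appends boundedly many symbols to its stacks and channels. The end of a channel may be pushed on a stack along with a symbol, and is recovered when this symbol is popped. A {\em network} is a finite set of machines, with their channels and initial contents.
\end{definition}

Stacks have bottom markers. Thus a machine can run a Turing machine, and can own any number of channels, which it visits one by one. A {\em ring} is a channel from a machine to itself, whose symbols are written back as they are read. A machine idles by turning a ring of length one.

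\begin{lemma}[Networks are graphs]\label{lem:compile}
For every finite set of programs there is an interaction rule with the following property. Each network running these programs is represented by a graph, with one vertex per machine and per stored symbol, whose events are the steps of the machines. The order $\prec$ is generated by two kinds of {\em links}: from a step to the next step of the same machine, and from the writing of a symbol to its reading.
\end{lemma}
\begin{proof}
A machine is a head with one port per register, the first port being the register that it reads next. Stacks and channels are paths of cells, whose first ports point towards the reader. The other end of a channel is attached to the writer. A stack cell has a third port, on which the end of a channel may rest. So the only active pairs consist of a machine and the symbol that it is about to read, and a machine facing an empty channel is in no active pair. A step replaces this pair by a new head and boundedly many cells. The removed head and cell are either initial, or were created by the previous step and by the writing step respectively. \qed
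\end{proof}

\section{Continuum limits}\label{sec:limit}

\subsection{Relativistic field equations}

Space is a closed connected $3$-manifold $\Sigma$ with a smooth frame of vector fields $X_1,X_2,X_3$. Every closed orientable $3$-manifold has such a frame, by Stiefel's theorem. On $\R\times\Sigma$ we put $X_0=\partial_t$. The {\em reference metric} is the Riemannian metric for which the $X_\mu$ are orthonormal. Distances $d$, balls and speeds refer to it.

A Lorentzian metric is given by its components $g_{\mu\nu}=g(X_\mu,X_\nu)$. We require that they lie in the open convex set
$$\mathcal L=\{g\;|\;g_{00}<0\textrm{ and }(g_{ij})_{1\leq i,j\leq3}\textrm{ is positive definite}\}.$$
In other words $X_0$ is timelike, and the slices $\{t\}\times\Sigma$ are spacelike. A vector $Y$ is {\em causal} if $g(Y,Y)\leq0$. We write $\tau(p,p')$ for the largest proper time of a future-directed causal curve from $p$ to $p'$, and set it to $0$ if there is none. We write $J(p,p')$ for the union of these curves, and $\vol$ for the volume measure of $g$.

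\begin{definition}[Relativistic field equation]
Consider an unknown $w=(g,w')$ with values in $\Omega=\mathcal L\times\R^{k_1}$, a prescribed field $f$ with values in $\R^{k_2}$, and an equation with smooth coefficients
\begin{equation}\label{eq:pde}
\partial_tw+\sum_{j=1}^3A_j(w)\,X_jw=B(w,f).
\end{equation}
It is a {\em relativistic field equation} if it satisfies three conditions:
\begin{itemize}
\item[(i)] {\em Symmetry.} The matrices $A_j(w)$ are symmetric.
\item[(ii)] {\em Causality.} For every unit vector $y$, the vector $X_0+\sum_j\langle y,A_j(w)y\rangle X_j$ is causal for $g$.
\item[(iii)] {\em Effectiveness.} There are an algorithm and an exponent $k_3$ such that, on each compact set, the $A_j$ and $B$ are evaluated to $n$ bits in time $O(n^{k_3})$.
\end{itemize}
\end{definition}

\begin{definition}[Setting]
A {\em setting} consists of $\Sigma$ and its frame, a smooth $f$ on $\R\times\Sigma$, a duration $T>0$, and a compact convex set $K\subset\Omega$. A {\em solution} in this setting is a smooth solution of (\ref{eq:pde}) on $[0,T]\times\Sigma$ with values in the interior of $K$.
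\end{definition}

\subsection{The example of Einstein's equations}

Let $\hat\nabla$ be the connection of the reference metric. The {\em gauge source} of $g$ is the vector field $H^\mu=g^{\rho\sigma}(\Gamma^\mu_{\rho\sigma}-\hat\Gamma^\mu_{\rho\sigma})$. Prescribing it is the usual way of choosing coordinates \cite{Friedrich}. The following is a form of the reduction of Fischer and Marsden \cite{FM}.

\begin{proposition}[Einstein is relativistic]\label{prop:einstein}
There is a relativistic field equation that is satisfied by every Ricci-flat metric with components in $\mathcal L$, for every $\Sigma$. Here $w'$ lists the first derivatives of $g$, and $f$ lists the coefficients of $\hat\nabla$, the gauge source, and their first derivatives.
\end{proposition}
\begin{proof}
\step{Wave equation} The Ricci tensor equals $-\frac12g^{\rho\sigma}\hat\nabla_\rho\hat\nabla_\sigma g_{\mu\nu}+\frac12(\nabla_\mu H_\nu+\nabla_\nu H_\mu)$, plus a polynomial in $g$, $g^{-1}$, $\hat\nabla g$ and the curvature of $\hat\nabla$ \cite[Ch.~VI]{CB}. Hence, if it vanishes, $g^{\rho\sigma}X_\rho X_\sigma g_{\mu\nu}$ is a universal polynomial in $g$, $g^{-1}$, the $X_\rho g$ and $f$.

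\step{First order} Let $Y_1,Y_2,Y_3$ be obtained from $X_1,X_2,X_3$ by Gram--Schmidt orthonormalization for $g$, and let $Y_0$ be the future unit normal to the slices. Put $p_i=Y_ig$, componentwise, and $w=(g,p_0,\ldots,p_3)$. The quantities
$$Y_0g,\qquad Y_0p_0-\sum_{i=1}^3Y_ip_i,\qquad Y_0p_i-Y_ip_0\quad(i=1,2,3)$$
are functions of $w$ and $f$. Indeed the first is $p_0$, the second is given by the wave equation, and the third is $[Y_0,Y_i]g$. Multiply by the lapse $\alpha=1/dt(Y_0)$. This gives a system (\ref{eq:pde}) with symmetric matrices. Its coefficients are formed by arithmetic operations and square roots of positive quantities, so it is effective.

\step{Causality} For a unit vector $y=(y_g,y_0,\ldots,y_3)$, the vector in condition (ii) is $\alpha(Y_0-2\sum_{i\geq1}\langle y_0,y_i\rangle Y_i)$. It is causal because $4|y_0|^2\sum_{i\geq1}|y_i|^2\leq1$. \qed
\end{proof}

The value of $w$ at time $0$ is the Cauchy data. In the wave gauge $H=0$, all data that satisfy the constraints have a Ricci-flat development for some $T>0$ \cite{CB}, and $f$ describes nothing but the frame. A cosmological constant, or scalar matter with a polynomial potential, can be added by the same proof.

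\subsection{Main theorems}

The following is the central definition. It makes no use of the states of the graph.

\begin{definition}[Continuum limit]\label{def:limit}
Fix an interaction rule, and a metric $g$ on $[0,T]\times\Sigma$. A sequence of graphs $(G_N)$ has {\em continuum limit $g$, with exponent $c$}, if there is $C$ such that for all $N\geq C$ there are a set $\cE$ of events of $G_N$ and a map $\Phi:\cE\to[0,T]\times\Sigma$ with the properties below. For $e,e'\in\cE$ we write $p=\Phi(e)$, $p'=\Phi(e')$ and $\ell=1+Nd(p,p')$.
\begin{itemize}
\item[(i)] {\em Proper time.} For all $e,e'\in\cE$,
$$N\tau(p,p')-C\ell^{1-c}\leq\ch(e,e')\leq N\tau(p,p').$$
\item[(ii)] {\em Volume.} For all $e\prec e'$ in $\cE$,
$$\big|\,\#\{e''\,|\,e\prec e''\prec e'\}-N^4\vol(J(p,p'))\,\big|\leq C\ell^{4-c}.$$
Moreover $|\#\Phi^{-1}(A)-N^4\vol(A)|\leq Cl^{4-c}$ for every $l\geq1$ and every ball $A$ of $[0,T]\times\Sigma$ of radius $l/N$.
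\item[(iii)] {\em Completeness.} The predecessors of an event of $\cE$ are in $\cE$. Every event outside $\cE$ is preceded by an event of $\cE$ whose time is at least $T-C/N$.
\end{itemize}
\end{definition}

Condition (i) includes the convergence of the light cones. If $e\prec e'$, then $p'$ is in the timelike future of $p$, with no error. Conversely, $N\tau(p,p')>C\ell^{1-c}$ implies $e\prec e'$. Condition (iii) says that no event before time $T$ has been left out.

We must also rule out initial graphs in which the solution has been computed beforehand.

\begin{definition}[Sampling]
A {\em sampling} is a map from fields $w_0:\Sigma\to K$ to finite graphs, such that the vertices and edges do not depend on $w_0$, and the state of each vertex depends only on the value of $w_0$ at one point, fixed in advance.
\end{definition}

\begin{theorem}[Realization]\label{th:main}
For every relativistic field equation there are an interaction rule and $c>0$ with the following property. For every setting there are samplings $G_N$, with $O(N^3\log N)$ vertices, such that for every solution $w=(g,w')$ in this setting, the graphs $G_N(w(0,\cdot))$ have continuum limit $g$, with exponent $c$.
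\end{theorem}

\begin{theorem}[General relativity]\label{th:gr}
There are one interaction rule and one $c>0$ with the following property. Consider a smooth globally hyperbolic vacuum space-time of dimension four, whose Cauchy surfaces are closed and orientable. Every compact subset of it lies in a slab $[0,T]\times\Sigma$ which is the continuum limit, with exponent $c$, of samplings of its Cauchy data.
\end{theorem}
\begin{proof}
By \cite{BS}, the space-time is isometric to $\R\times\Sigma$ with a metric $-\alpha^2dt^2+g_t$, where $\alpha>0$ and each $g_t$ is Riemannian. Its components lie in $\mathcal L$. Choose a slab that contains the subset, and apply Theorem \ref{th:main} to the equation of Proposition \ref{prop:einstein}. \qed
\end{proof}

The next three sections prove Theorem \ref{th:main}. Fix a setting and a solution $w$. By local existence for symmetric hyperbolic systems \cite[Ch.~16]{Taylor}, $w$ extends smoothly to some time $T_2\in(T,T+1)$, with values in the interior of $K$. Fix $T_1\in(T,T_2)$. The letter $C$ and the notation $O(\cdot)$ stand for constants that may depend on $w$ but not on $N$, and $N$ is large. The parameters that enter the initial graph depend only on the setting and $N$.

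\section{Computing within the light cone}\label{sec:scheme}

The Lax--Friedrichs scheme has a cone of dependence that is too wide. We show that after many steps, the influence of the points outside the true cone is exponentially small. It is then safe not to consult them.

\subsection{A scheme with a wide cone}

First we move to Euclidean space, so as to have a single grid. Embed $\Sigma$ in $\R^7$. The normal bundle is stably trivial, and its rank exceeds $3$, so it is trivial. Identify a tubular neighbourhood with $\Sigma\times\{\nu\in\R^4\,|\,|\nu|<5\}$. Write $\pi$ for the projection to $\Sigma$, and extend the $X_j$ using the product structure. Call $X_j^i$ their Euclidean components.

Take smooth functions $\chi_1(\nu),\chi_2(\nu)$ with values in $[0,1]$, where $\chi_i=1$ for $|\nu|\leq i+1$ and $\chi_i=0$ for $|\nu|\geq i+2$. Take $w_*$ in the interior of $K$, and put
\begin{align*}
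W(t,z)&=\chi_2\,w(\chi_1t,\pi z)+(1-\chi_2)w_*,\\
\cA_i(z,u)&=\chi_1\sum\nolimits_jX^i_j(z)A_j(u),\qquad\cB(t,z,u)=\chi_1B(u,f(\chi_1t,\pi z)).
\end{align*}
Extend these by $w_*$, $0$ and $0$. Then $\partial_tW+\sum_i\cA_i(z,W)\partial_iW=\cB(t,z,W)$ on $[0,T_2]\times\R^7$, and $W$ stays in a compact subset of the interior of $K$. The set of {\em causal velocities} is
$$V(z,u)=\Big\{\chi_1\sum\nolimits_jv_jX_j(z)\;\Big|\;X_0+\sum\nolimits_jv_jX_j\textrm{ is causal for the metric in }u\Big\}.$$
It is a compact convex subset of $\R^7$. The causality condition says that for all $\xi\in\R^7$,
\begin{equation}\label{eq:support}
\sum\nolimits_i\xi_i\cA_i(z,u)\leq\sigma(\xi)I,\qquad\textrm{where }\sigma(\xi)=\max_{v\in V(z,u)}\xi\cdot v.
\end{equation}

Fix a rational $\theta>0$ such that $7\theta\|\cA_i\|\leq1$ over $K$. Let $\delta$ be the inverse of a large integer, let $\Delta\in[\delta^4,2\delta^4]$, and put
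$$m=\delta^{-3},\qquad k=\Delta/m,\qquad h=k/\theta.$$
The Lax--Friedrichs step, from time $t$ to time $t+k$, acts on functions over $h\Z^7$ by
$$(\Lambda_tu)(z)=\sum_\epsilon M_\epsilon(z,u(z))\,u(z+h\epsilon)+k\,\cB(t,z,u(z)),\qquad M_{\pm\epsilon_i}=\frac{I}{14}\mp\frac\theta2\cA_i.$$
Here $\epsilon$ ranges over the fourteen signed basis vectors. The $M_\epsilon$ are positive semidefinite, and their sum is $I$. So by the Cauchy--Schwarz inequality, for all vectors $y_\epsilon$,
\begin{equation}\label{eq:jensen}
\Big|\sum\nolimits_\epsilon M_\epsilon y_\epsilon\Big|^2\leq\sum\nolimits_\epsilon\langle y_\epsilon,M_\epsilon y_\epsilon\rangle.
\end{equation}
Write $\|u\|^2=h^7\sum_z|u(z)|^2$. The next lemma is the argument of \cite{Friedrichs,Strang}.

\begin{lemma}[Stability]\label{lem:stab}
There is $U=W+hW_1+\cdots+h^4W_4$, where the $W_i$ are smooth, independent of $h$, and zero both at $t=0$ and outside $\{|\nu|\leq4\}$, such that for $t+k\leq T_2$,
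$$\|u-U(t)\|\leq h^{9/2}\quad\Rightarrow\quad\|\Lambda_tu-U(t+k)\|\leq(1+Ch)\|u-U(t)\|+Ch^6.$$
\end{lemma}
\begin{proof}
\step{Consistency} Expand $(U(t+k)-\Lambda_tU(t))/k$ in powers of $h$. The constant term vanishes, by the equation for $W$. The coefficient of $h^i$ is the linearized equation applied to $W_i$, plus an expression in $W,W_1,\ldots,W_{i-1}$. Setting it to zero gives a linear symmetric hyperbolic system with smooth coefficients, which we solve with zero initial data. Outside $\{|\nu|\leq4\}$ this system reduces, by induction, to $\partial_tW_i=0$. Hence $\|U(t+k)-\Lambda_tU(t)\|\leq Ch^6$.

\step{Growth} Let $y=u-U(t)$. The hypothesis gives $|y|\leq h$ everywhere. So $u$ has values in $K$, and varies by $O(h)$ between adjacent points. Since $\sum M_\epsilon=I$ and $U$ is Lipschitz,
$$(\Lambda_tu-\Lambda_tU)(z)=\sum\nolimits_\epsilon M_\epsilon(z,u(z))\,y(z+h\epsilon)+O(h|y(z)|).$$
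Apply (\ref{eq:jensen}) to the first term, and sum over $z$. The matrix that then acts on $y(z)$ is $\sum_\epsilon M_\epsilon(z-h\epsilon,u(z-h\epsilon))=I+O(h)$. \qed
\end{proof}

\subsection{Narrowing the cone}

\begin{definition}[Light-cone scheme]\label{def:scheme}
We define functions $u_j$ over $h\Z^7$, equal to $w_*$ outside $\{|\nu|\leq4\}$. Inside, $u_0$ is $W(0)$ up to a rounding error $h^6$, and $u_{j+1}(z)$ is obtained as follows.
\begin{itemize}
\item Choose a {\em stencil} $Z_j(z)$. It contains all the grid points $y$ such that $(z-y)/\Delta$ is within $\delta$ of $V(z,u_j(z))$, and only points for which it is within $2\delta$.
\item Replace $u_j$ by the constant $u_j(z)$ outside the stencil.
\item Apply the $m$ steps $\Lambda_t$ that lead from time $j\Delta$ to time $(j+1)\Delta$. At the start and after each step, {\em clip}: move each component of each value to the nearest number within $\delta^3$ of that component of $u_j(z)$.
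\item Take the resulting value at $z$, up to a rounding error $h^6$.
\end{itemize}
\end{definition}

\begin{lemma}[Influence from outside the cone]\label{lem:outside}
Suppose that $u_j(z)=W(j\Delta,z)+O(h)$. Run the $m$ clipped steps from two functions that differ at a single point $y_0\notin Z_j(z)$. The results at $z$ differ by at most $\exp(-1/(C\delta))$.
\end{lemma}
\begin{proof}
\step{Freezing} Let $\Gamma_i=\{y\,|\,|y-z|_1\leq(m-i)h\}$. Let $d_i$ be the difference between the two runs after $i$ steps on $\Gamma_i$, and $0$ elsewhere. Put $M^0_\epsilon=M_\epsilon(z,u_j(z))$. The points of $\Gamma_0$ are within $O(\delta^4)$ of $z$, and all values are within $O(\delta^3)$ of $u_j(z)$. Hence the matrices $M_\epsilon$ of either run are $M^0_\epsilon+O(\delta^3)$. Their differences between the two runs are $O(|d_i(y)|)$ and sum to zero, so $u_j(z)$ may be subtracted from the values on which these differences act. Clipping does not increase distances. Therefore, for $y\in\Gamma_{i+1}$,
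$$|d_{i+1}(y)|\leq\Big|\sum\nolimits_\epsilon M^0_\epsilon d_i(y+h\epsilon)\Big|+C\delta^3\Big(|d_i(y)|+\sum\nolimits_\epsilon|d_i(y+h\epsilon)|\Big).$$

\step{Weights} For $|\xi|\leq1$ put $\|d\|^2_\xi=\sum_ye^{\xi\cdot(y-z)/h}|d(y)|^2$. By (\ref{eq:support}),
$$\sum_\epsilon e^{-\xi\cdot\epsilon}M^0_\epsilon=\sum_{i=1}^7\Big(\frac{\cosh\xi_i}{7}I+\theta\sinh\xi_i\,\cA_i\Big)\leq\big(1+\theta\sigma(\xi)+C|\xi|^2\big)I.$$
With (\ref{eq:jensen}) this gives $\|d_{i+1}\|^2_\xi\leq\exp(\theta\sigma(\xi)+C|\xi|^2+C\delta^3)\|d_i\|^2_\xi$. Write $y_0=z-\Delta v$, and recall that $\Delta/h=m\theta$ and $|d_0|\leq1$. We obtain
$$|d_m(z)|^2\leq\exp\big(m\,(\theta\sigma(\xi)-\theta\,\xi\cdot v+C|\xi|^2+C\delta^3)\big).$$

\step{Separation} The point $v$ is at distance more than $\delta$ from the convex set $V(z,u_j(z))$. So some unit vector $n$ has $n\cdot v\geq\sigma(n)+\delta$. Take $\xi=\theta\delta n/(2C)$. The exponent is at most $m(-\theta^2\delta^2/(4C)+C\delta^3)$, and $m=\delta^{-3}$. \qed
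\end{proof}

Only part of the scheme needs to be computed. Call $(j,z)$ {\em live} if $j\Delta\leq T+1$ and $|\nu(z)|\leq1-j\Delta/(2T+2)$.

\begin{proposition}[The light-cone scheme converges]\label{prop:scheme}
For small $\delta$, and up to time $T_2$:
\begin{itemize}
\item[(i)] If $(j,z)$ is live, then $u_j(z)=w(j\Delta,\pi z)+O(h)$.
\item[(ii)] If $(j+1,z)$ is live and $y\in Z_j(z)$, then $(j,y)$ is live.
\item[(iii)] If $(j+1,z)$ is live, a fixed Turing machine computes $Z_j(z)$ from $u_j(z)$, and then $u_{j+1}(z)$ from the values of $u_j$ on $Z_j(z)$. It uses a table that does not depend on $w$. Its running time and the size of the table are bounded by a power of $1/\delta$ that depends only on the equation.
\end{itemize}
\end{proposition}
\begin{proof}
\step{Accuracy} We follow the distance to $U$, as long as it is at most $h^{9/2}$. The ordinary Lax--Friedrichs iterates of $u_j$ are then within $O(h)$ of $W$ everywhere. On $\Gamma_0$ they remain within $O(\Delta)$ of $u_j(z)$, so clipping does not affect them. Now change the values outside the stencil one at a time. At most $(2m+1)^7$ of them matter. By Lemma \ref{lem:outside}, $u_{j+1}(z)$ is within $2h^6$ of the $m$-th ordinary iterate. Resetting to $w_*$ outside $\{|\nu|\leq4\}$ does not increase the distance to $U$. So, by Lemma \ref{lem:stab}, each of the $O(1/h)$ steps multiplies this distance by at most $1+Ch$, and adds at most $Ch^6$. The distance is therefore $O(h^5)$ throughout, and never reaches $h^{9/2}$. This gives (i).

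\step{Liveness} The vectors of $V(z,u)$ are tangent to the level set of $\nu$. Hence $|\nu(y)-\nu(z)|\leq C\delta\Delta\leq\Delta/(2T+2)$.

\step{Cost} The stencil is found by comparison with a grid of causal velocities of mesh $\delta^2$. A clipped step is Lipschitz for the maximum norm, so errors are amplified by at most $C^m$. It therefore suffices to work with $\delta^{-4}$ bits. The table lists, to that precision, the parameters of the scheme and the values of the frame and of $f$ on $\Gamma_0$, at all the time steps up to $T+1$. Effectiveness does the rest. \qed
\end{proof}

\section{The rule}\label{sec:network}

The network has two programs. {\em Columns} fill space, perform all the computations, and exchange slow signals with their neighbours. {\em Repeaters} copy symbols from one channel to another, taking one step per symbol. Long chains are supplied by tokens that travel along sparse straight {\em rails}. The volume is adjusted by {\em ballast} tokens, which columns send to themselves through repeaters.

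\subsection{Columns}

Cover $\Sigma$ by the interiors of finitely many smoothly embedded cubes $\varphi([0,1]^3)$, the {\em charts}. For integers $a,b$ to be fixed below, the {\em lattice coordinates} $(s,x)$ of a chart denote the point $(bs/N,\varphi(ax/N))$. A unit of $s$ is a {\em tick}. We write $[g]$ for the matrix of $N^2g$ in these coordinates. We put $\rho=|\det[g]|^{1/2}/\mu$, where $\mu$ is the number of charts that contain the point.

There is one column at each integer point $x$ of each chart. Choose $C_1$, depending only on the charts, so that unit cubes of the lattices have diameter at most $C_1a/(3N)$. Two columns, of the same chart or not, are {\em neighbours} if their distance is at most $C_1a/N$. The number of neighbours is bounded independently of $a$, $b$ and $N$. Columns at distance $d$ are joined by a path of $O(1+Nd)$ neighbours.

We now fix constants, in the following order, so that the conditions hold for all the metrics in $K$. All but $c_0$ are integers.
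\begin{itemize}
\item $c_0\in(0,1)$ is such that $X_0+v$ is timelike, of length at least $c_0$, for every spatial $v$ with $|v|\leq c_0$. Curves of speed at most $c_0$ are called {\em slow}.
\item $q\geq2$ is such that no causal vector $X_0+v$ has length more than $q/10$.
\item $a$ and $R$ are such that $4\leq\rho/(qb)\leq R/2-1$. This does not involve $b$, since $\rho$ is proportional to $a^3b$.
\item $D\geq5+q/c_0$.
\item $\beta$ is an odd number, large enough for the routine of Subsection \ref{sub:prog}. It depends only on $R$ and on the number of neighbours.
\item $b\geq\max(3\beta,C_1a)/c_0$, and $Q=qb$.
\item $C_2$ is such that causal vectors $(1,v)$, in lattice coordinates, have $|v|\leq C_2-1$.
\end{itemize}
A {\em pipeline} is a series of $Q-1$ repeaters. A token sent through it creates $Q-1$ events and a chain of $Q$ links.

\subsection{Rails}

A {\em level} is a power of two $P$ with $P_0\leq P\leq N^{1/200}$, where $P_0$ is given by Lemma \ref{lem:disjoint}. To each level we associate $L=P^{40}$ and $S=P^{39}$.

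\begin{definition}[Rail]
A {\em rail} of level $P$, in a given chart, is a tuple $(x,x',s,n)$ such that:
\begin{itemize}
\item $x,x'\in S\Z^3\cap[0,N/a-S]^3$ and $|x'-x|\leq C_2L$;
\item $s\in S\Z\cap[0,2L)$;
\item $n$ is a positive multiple of $QS$, and $n\leq QL/10$.
\end{itemize}
Each rail is given an {\em offset} $o\in\{0,\ldots,S-1\}^3$. Its {\em track} is the segment from $x+o$ to $x'+o$. Its {\em passages} are the space-time segments that start at $(s+2jL,\,x+o)$, for integers $j\geq0$, and have displacement $(L,\,x'-x)$.
\end{definition}

All rails are present in the network. A column has room for one of them only, so we must keep them apart.

\begin{lemma}[Disjoint tracks]\label{lem:disjoint}
If $P_0$ is large enough, the offsets can be chosen so that distinct rails of a chart have tracks at distance more than $2$.
\end{lemma}
\begin{proof}
We place the rails by decreasing level, each at distance at least $\sqrt L$ from those already placed. Note that a ball of radius $O(L)$ meets $O(P^8)$ tracks of level $P$. Indeed there are $O(P^3)$ choices for each of $x$ and $x'$, and $O(P)$ for each of $s$ and $n$.

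Consider a rail of level $P$. Only the tracks that meet the ball of radius $(C_2+3)L$ around $x$ are in its way. Among the tracks of those levels $P'$ for which $\sqrt{L'}$ exceeds the diameter of this ball, at most one meets it. The other levels have $P'=O(P^2)$. So $O(P^{16})$ tracks are in the way.

Each of them forbids the offsets within $\sqrt L$ of the difference of two segments. This difference lies in a plane, so it forbids $O(\sqrt LS^2)=O(P^{20}S^2)$ offsets. In total $O(P^{36}S^2)$ offsets are forbidden, out of $P^{39}S^2$. \qed
\end{proof}

A passage is meant to carry a chain of exactly $n$ links. If $n\leq L/10$, the rail is {\em direct} and we divide its passages into $n$ equal {\em hops}. Otherwise it is {\em relayed}, and we divide them into $n/Q$ equal hops. Every hop lasts at least $10$ ticks, and a relayed hop lasts less than $10Q$ ticks.

The endpoints of the hops are the {\em stops}. A stop at $(s',y)$ is assigned to the tick $\lfloor s'\rfloor$ of the column $\lfloor y\rfloor$, its {\em host}. By Lemma \ref{lem:disjoint} a column is a host of at most one rail, so its stops are at least $10$ ticks apart. By convexity, the stops of a passage that have a given host are consecutive. Each host has one {\em line} to itself, and one to the next host if there is one. A line is a channel if the rail is direct, and a pipeline if it is relayed. Each host keeps its {\em timetable} on a ring of length $2L$. It marks the ticks at which passages begin, the ticks of the host's own stops, and the lines that these stops use.

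\subsection{The program of a column}\label{sub:prog}

Each column holds a number $r\in\{2,\ldots,R\}$, in unary on a ring of length $R$. Each host also holds a {\em bit}, which will be the same for all the hosts of a rail. A passage is {\em open} if the bit in force at its first tick is $1$. The hosts remember this value until the passage ends.

\medskip
\noindent{\em Ticks.} In every tick, a column runs the following routine.
\begin{enumerate}
\item If a stop of an open passage is assigned to this tick, read the token from the line on which it arrives and write it on the line to the next stop, in one single step. The first stop of a passage only writes the token, and the last one only reads it. Otherwise, idle for one step.
\item Write a symbol to each neighbour, and read a symbol from each. These channels initially hold ten symbols, so that what is written in tick $s$ is read in tick $s+10$.
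\item Write $r$ tokens in the column's own ballast pipeline, or $r-1$ if item 1 wrote in a pipeline, and mark the last one. Read tokens from the other end, up to a marked one. That end initially holds $D$ marked tokens, so that the batch of tick $s$ is read in tick $s+D$.
\item Run one step of a {\em background} Turing machine. Then prepare the next tick, by advancing the timetable and a counter modulo $E$.
\end{enumerate}
The period $E\leq N$ is fixed below. A Turing machine can maintain a fixed number of counters in real time and logarithmic space \cite{Vitanyi}, so item 4 takes a bounded number of steps, plus $O(R)$ when $r$ is replaced. We make every tick last {\em exactly} $\beta$ steps. For this, after item 1, the column alternates between a step of the routine (or an idle step once it is finished) and a step that turns a marked ring of length $(\beta-1)/2$. It follows that each tick of each column gives rise to exactly
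\begin{equation}\label{eq:count}
\beta+(Q-1)r
\end{equation}
events, counting its own steps and the repeater steps of the tokens that it writes.

\medskip
\noindent{\em Epochs.} For a small $\kappa>0$, put $\delta=4^{-\lfloor\kappa\log_4N\rfloor}$, $E=\lceil\delta^4N/b\rceil$ and $\Delta=bE/N$. An {\em epoch} consists of $E$ ticks, and thus has duration $\Delta$. The background machines work at the start of each epoch, and then idle until the next. They have two tasks.

\medskip
\noindent{\em Solving.} Each grid point $z$ with $|\nu(z)|\leq1$ has a {\em solver}, which runs in a column of its own, within distance $N^{-1/2}$ of $\pi z$. It initially holds its table and $u_0(z)$. In epoch $j$, if $(j,z)$ is live, it does the following. If $j\geq1$, it reads $u_{j-1}(y)$ from the solvers $y\in Z_{j-1}(z)$, after discarding the older messages on these channels, and computes $u_j(z)$. It then writes $u_j(z)$ to all the solvers whose stencil could contain $z$, for some value in $K$. A message that is not read creates no link. This is how the metric selects the dependencies.

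By Proposition \ref{prop:scheme} there is $p_0\geq100$, depending only on the equation, such that $\delta^{-p_0}$ bounds the number of solvers, their initial sizes and their work per epoch. We take $\kappa=1/(4p_0)$. All these quantities are then at most $N^{1/4}$, so that there are enough columns for the solvers. Also $h\geq N^{-1/10}$.

\medskip
\noindent{\em Steering.} Attach each column to a solver $z$ with $|\nu(z)|\leq1/2$, such that $\pi z$ is at distance $O(h)$. The columns attached to a solver form a binary tree of depth $O(\log N)$, whose root is fed by that solver. In each epoch, a column reads the $O(\log N)$-bit value of the metric that its parent wrote in the previous epoch, and writes it to its children. In epoch $0$ it uses instead the initial data at its own location. From this value and from stored components of the frame, it forms an estimate $\hat\gamma$ of $[g]$, and an estimate $\hat\rho$ of $\rho$. It computes
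\begin{equation}\label{eq:r}
r=\Big\lfloor\frac{\hat\rho-\beta}{Q-1}+\vartheta(x_1)\Big\rfloor,
\end{equation}
where $x_1$ is its first coordinate and $\vartheta(\sum_i\varepsilon_i2^i)=\sum_i\varepsilon_i2^{-i-1}$ is the van der Corput sequence. Our constants ensure that $2\leq r\leq R$. The first host of a rail also computes the truth value of
\begin{equation}\label{eq:open}
-\hat\gamma(Y,Y)\geq n^2+\delta^{1/2}L^2,\qquad\textrm{where }Y=(L,\,x'-x),
\end{equation}
and writes this bit to all the hosts, itself included. They read it in the next epoch. A newly computed $r$, or a newly read bit, comes into force at the start of the following epoch. The values needed before that are part of the initial graph. They are given by (\ref{eq:r}) and (\ref{eq:open}), from the initial data at the column and at the first host respectively.

Since $L\leq N^{1/5}$, all background work is done within the first $N^{1/2}$ ticks of the epoch. The values in force come from data that are $O(\log N)$ epochs old and a distance $O(h)$ away. As $h+\Delta\log N=O(\delta)$, Proposition \ref{prop:scheme} gives
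\begin{equation}\label{eq:est}
\hat\gamma=[g]+O(\delta),\qquad\hat\rho=\rho+O(\delta),
\end{equation}
respectively along the whole passage and at the tick to which they are applied.

\medskip
\noindent{\em The rule and the graph.} The two programs depend only on the equation, because every parameter is held in a stack, in a ring or in the wiring. Lemma \ref{lem:compile} turns them into an interaction rule, and turns the network into a graph $G_N$. Write all numbers in formats of fixed length. Then the wiring does not depend on the initial data, and each state depends on their value at one point at most. So $G_N$ is a sampling.

There are $O(N^3)$ machines. The timetables of level $P$, and the channels for the bits, take $O((N/L)^3P^8L^2)=O(N^3P^{-32})$ cells, whose sum over the levels is $O(N^3)$. The solvers take $O(N^{1/2})$ cells. What remains takes $O(\log N)$ cells per column. So $G_N$ has $O(N^3\log N)$ vertices.

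\section{The geometry of the events}\label{sec:geometry}

Throughout this section we consider times up to $T_1$.

\subsection{Placing the events}

The $i$-th step of tick $s$ of a column, where $0\leq i<\beta$, has {\em nominal time} $s+i/\beta$.

\begin{definition}[Positions]
A step that serves a stop is placed at that stop. The other steps of a column are placed at the location of the column and at their nominal time, with one adjustment. When a stop is served in tick $s$, the nominal times in $[s-2,s)$ are mapped affinely onto $[s-2,s-1)$, and those in $(s,s+3]$ onto $(s+2,s+3]$. The steps of a token through a pipeline are placed so as to divide into $Q$ equal parts the segment, in lattice coordinates, from the column step that writes it to the column step that reads it.
\end{definition}

The adjustments do not overlap, and they move a step by at most two ticks. The stencils exceed the light cone by $O(\delta)$, and we absorb this excess by stretching time. For a constant $\lambda$ put
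$$\psi(t,x)=\big(t+\delta(e^{\lambda t}-1),\,x\big),\qquad\tilde g=\psi^*g.$$
Then $\tilde g=g+O(\delta)$, together with its derivatives. So (\ref{eq:est}) and the conditions on the constants hold for $\tilde g$ too.

\begin{lemma}[Widening]\label{lem:warp}
For every $C'$ there is $\lambda$ such that, for small $\delta$, every vector $Y=X_0+v$ with $g(Y,Y)\leq C'\delta$ has $\tilde g(Y,Y)\leq-\delta$.
\end{lemma}
\begin{proof}
These vectors are bounded. We have $g(X_0,Y)<0$ when $Y$ is causal. By compactness there is $c_1>0$ such that $g(X_0,Y)\leq-c_1$ for all of them, once $\delta$ is small. Put $\eta=\lambda\delta e^{\lambda t}$. Then $\psi_*Y=Y+\eta X_0$, and $\psi$ moves the base point by at most $\eta/\lambda$. Since $g_{00}<0$ and $\delta\leq\eta/\lambda$,
$$\tilde g(Y,Y)\leq(C'+C)\,\eta/\lambda-2c_1\eta,$$
where $C$ does not depend on $\lambda$ as long as $\eta\leq1$. For large $\lambda$ this is at most $-c_1\eta\leq-\delta$. \qed
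\end{proof}

The value of $\lambda$ is fixed in the next proof. We let $\Phi(e)$ be the image under $\psi$ of the position of $e$, and $\cE$ be the set of events for which $\Phi(e)$ has time at most $T$. The map $\psi$ is an isometry from $\tilde g$ to $g$, and it is uniformly bi-Lipschitz. So we may work with the positions and with $\tilde g$, whose proper time we denote by $\tilde\tau$.

\subsection{No chain is too long}

\begin{lemma}[Every link takes time]\label{lem:link}
The positions $p,p'$ of the two ends of a link satisfy $N\tilde\tau(p,p')\geq1$.
\end{lemma}
\begin{proof}
We measure proper time in units of $1/N$, so that a slow curve gains at least $c_0b\geq3\beta$ per tick. By the reverse triangle inequality, the links that go through the stacks and rings of a machine follow from those between its consecutive steps.

\step{Columns} Consider two consecutive steps of a column. If neither serves a stop, they have the same location and are at least $1/(3\beta)$ tick apart. Otherwise they are at least one tick apart, at spatial distance at most $C_1a/N$. The speed is then at most $C_1a/b\leq c_0$.

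\step{Neighbours} These links last at least five ticks and span at most $C_1a/N$, so they are slow.

\step{Ballast} A token stays at one location for at least $D-5$ ticks. Each of its $Q$ links gains at least $c_0b(D-5)/Q\geq1$. Two successive tokens are written at least $1/(3\beta)$ tick apart, and likewise read. By interpolation, so are their steps at any one repeater.

\step{Rails} Along an open passage, (\ref{eq:open}) and (\ref{eq:est}) give
$$-[\tilde g](Y,Y)\geq n^2+\delta^{1/2}L^2-C\delta L^2\geq n^2.$$
The events of the token divide the passage into $n$ equal parts, so each part gains at least $1$. Consider now two consecutive steps of a repeater of the rail. Either they lie on the same passage, and we are done, or they lie on different ones. In that case they are at least $L$ ticks apart, with locations that coincide or lie in one unit cube, so that a slow curve joins them.

\step{Steering} These messages last at least $\Delta/2$ and span $O(h)=O(\delta^3\Delta)$, so they are slow.

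\step{Solvers} Let $y\in Z_j(z)$. Take any step of the column of $y$ in the first $N^{1/2}$ ticks of epoch $j$, and any step of the column of $z$ in the first $N^{1/2}$ ticks of epoch $j+1$. Their positions are $(j\Delta,\pi y)$ and $((j+1)\Delta,\pi z)$, up to $O(N^{-1/2})=O(\delta\Delta)$. Join them by a segment in a chart. By the definition of the stencil, its tangent $Y=X_0+v$ is within $O(\delta)$ of a vector that is causal for $u_j(z)$. By Proposition \ref{prop:scheme}, $g(Y,Y)\leq C'\delta$ along the segment, where $C'$ does not depend on $\lambda$. Choose $\lambda$ by Lemma \ref{lem:warp}. The segment then gains at least $N\delta^{1/2}\Delta/2\geq1$. A discarded message was written earlier by the same column, and is read in the same window of epoch $j+1$. The reverse triangle inequality covers it. \qed
\end{proof}

Section \ref{sec:network} described the steps of the machines on the understanding that their reads succeed. We can now check this. Each step reads an initial symbol, or a symbol whose writing step is placed at an earlier time. Only finitely many steps are placed before $T_1$. By induction on time, all of them occur as described.

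The reverse triangle inequality now gives $\ch(e,e')\leq N\tilde\tau(p,p')$. This is the upper bound in condition (i) of Definition \ref{def:limit}.

\subsection{Some chain is long enough}

\begin{lemma}[Transfers]\label{lem:transfer}
There is $C$ such that $e\prec e'$ whenever $e'$ is placed at least $C(1+Nd)$ ticks after $e$, where $d$ is the spatial distance between their positions.
\end{lemma}
\begin{proof}
A token spends $O(1)$ ticks in a pipeline, and moves by $O(1/N)$. Hence we may assume that $e$ and $e'$ are column steps. Their columns are joined by a path of $O(1+Nd)$ neighbours, and each edge of this path is crossed in eleven ticks. \qed
\end{proof}

We set $c=\kappa/4$.

\begin{lemma}[Following a geodesic]\label{lem:lower}
Let $e,e'$ be placed within $O(1/N)$ of the points $p,p'$, and let $\ell=1+Nd(p,p')$. Then $\ch(e,e')\geq N\tilde\tau(p,p')-C\ell^{1-c}$.
\end{lemma}
\begin{proof}
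We use three large constants $C_3,C_4,C_5$, chosen in this order. We may assume that $N\tilde\tau(p,p')\geq C_5\ell^{1-c}$. Since $N\tilde\tau=O(\ell)$, this forces $\ell$ to be large.

\step{The geodesic} By the Avez--Seifert theorem \cite{BEE}, $\tilde\tau(p,p')$ is attained by a timelike geodesic. Its speed is bounded, so the number of ticks that it lasts is comparable to $\ell$. Let $\omega(s)$ be its proper time per tick, in units of $1/N$. In lattice coordinates the Christoffel symbols are $O(1/N)$. So the geodesic equation, written with $s$ as the parameter, shows that both the acceleration and the derivative of $\log\omega$ are $O(1/N)$. In particular $\omega$ varies by a bounded factor, and $\omega\geq C_5\ell^{-c}/C$ everywhere.

\step{The pieces} Take the largest level $P\leq\ell^{1/200}$. As $\ell=O(N)$, this level is comparable to $\ell^{1/200}$. We have $L^2\leq\min(\ell,N)$, and
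$$1/P+\delta^{1/2}=O(\ell^{-2c}).$$
Cut the geodesic into as many pieces of equal duration as possible, each lasting at least $L+2C_3S$ ticks. Since $L^2\leq\ell$, each lasts $L+O(S)$ ticks. Each lies in some chart, at a distance from its boundary that is bounded below.

\step{One passage per piece} Consider a piece that starts at $s_0$, and put $\omega=\omega(s_0)$. Let $x,x'\in S\Z^3$ be nearest to its two spatial endpoints. Let $s_1$ be the first multiple of $S$ after $s_0+C_3S$. Let $n$ be the largest multiple of $QS$ such that $n\leq L(\omega-C_4\ell^{-c})$. It is positive if $C_5$ is large, and at most $QL/10$ by the choice of $q$. So there is a rail with these $x,x',n$ that has a passage starting at $s_1$.

The vector $Y=(L,x'-x)$ is $L$ times the tangent of the geodesic, up to $O(S)$. By (\ref{eq:est}),
$$-\hat\gamma(Y,Y)-\delta^{1/2}L^2\geq L^2(\omega^2-C\ell^{-2c})\geq L^2(\omega^2-C_4^2\ell^{-2c})\geq n^2$$
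if $C_4$ is large. Thus the passage is open, and it carries a chain of $n$ links. This falls short of the proper time of the piece by $O(L\ell^{-c})$.

\step{Joining the passages} Each passage starts at least $C_3S$ ticks after its piece starts, and ends at least $(C_3-1)S$ ticks before its piece ends. Its spatial endpoints are within $3S$ lattice units of those of the piece. If $C_3$ is large, Lemma \ref{lem:transfer} joins $e$ to the first passage, each passage to the next, and the last one to $e'$. There are $O(\ell/L)$ pieces, so the total loss is $O(\ell^{1-c})$. \qed
\end{proof}

This establishes condition (i).

\subsection{Counting the events}

Call a Borel set {\em $l$-regular} if its diameter is $O(l/N)$ and if, for $1\leq l_0\leq l$, its boundary is covered by $O((l/l_0)^3)$ balls of radius $l_0/N$. Balls of radius $l/N$ in the slab are $l$-regular. So are the regions of such diameter that lie between two uniformly Lipschitz graphs over $\Sigma$. The map $\psi$ and its inverse preserve regularity.

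\begin{lemma}[Volume]\label{lem:vol}
An $l$-regular set $A$ contains the positions of $N^4\vol_{\tilde g}(A)+O(l^{4-c})$ events.
\end{lemma}
\begin{proof}
We may assume that $l=O(N)$. Charge each event to a tick of a column, as in (\ref{eq:count}). It is placed within $O(1/N)$ of that tick. Let $l_0$ be the largest power of two with $l_0\leq\sqrt l$. In each chart, tile the lattice coordinates by four-dimensional cubes with corners in $l_0\Z^4$.

\step{One cube} Suppose that a cube meets the boundary of no chart. Then $\mu$ is constant on it, and $\hat\rho=\rho_0+O(\delta)$ throughout, where $\rho_0$ is the value of $\rho$ at one corner. As $x_1$ runs along a side, $\vartheta(x_1)$ falls exactly once in each interval $[i/l_0,(i+1)/l_0)$ of $[0,1)$. Hence $\sum_{x_1}\lfloor y+\vartheta(x_1)\rfloor=l_0y+O(1)$ for every $y$. Each term is monotone in $y$. So by (\ref{eq:count}) and (\ref{eq:r}), the number of events charged to the cube is
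$$l_0^4\rho_0+O(l_0^3+\delta l_0^4)=N^4\int_{\textrm{cube}}\frac{d\vol_{\tilde g}}{\mu}+O(l_0^3+\delta l_0^4).$$

\step{Summing} Among the $O((l/l_0)^4)$ cubes near $A$, only $O((l/l_0)^3)$ come within $O(1/N)$ of the boundary of $A$ or of a chart. Each of these contributes $O(l_0^4)$ to the count and to the rescaled volume. We apply the estimate to the other cubes inside $A$. The weights $1/\mu$ add up to $1$ over the charts. The total error is $O(l_0l^3+l^4/l_0+\delta l^4)=O(l^{4-c})$. \qed
\end{proof}

\noindent{\em End of the proof of Theorem \ref{th:main}.}

\step{Volume} Lemma \ref{lem:vol} gives the estimate for balls. Now let $e\prec e'$ in $\cE$, with images $p,p'$. The set $J(p,p')$ has diameter $O(\ell/N)$, and it is of the form $\{t_-(x)\leq t\leq t_+(x)\}$. The functions $t_\pm$ are uniformly Lipschitz, because slow curves are timelike. By condition (i), the events between $e$ and $e'$ are mapped into this set.

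Conversely, suppose that an event is mapped to a point $p''=(t,x)$ with
$$t_-(x)+y/N\leq t\leq t_+(x)-y/N.$$
Then $N\tau(p,p'')$ and $N\tau(p'',p')$ are at least $c_0y$. If $y$ is a large enough multiple of $\ell^{1-c}$, condition (i) puts this event between $e$ and $e'$. The two regions are $\ell$-regular, and their volumes differ by $O(\ell^{4-c}/N^4)$. Applying Lemma \ref{lem:vol} to both gives condition (ii).

\step{Completeness} Time increases along links, so $\cE$ contains the predecessors of its events. Consider a minimal event outside $\cE$. If it is a column step, take the previous step of that column. If it is a repeater step, take the step that wrote its token. In both cases we obtain an event of $\cE$ within $O(1/N)$ of a point later than $T$. This gives condition (iii). \qed

\section{Consequences}\label{sec:cons}

The dynamics $F$ has a global clock, which may seem at odds with relativity. In the limit this clock has an invariant meaning, whatever the gauge: it measures proper time from the initial surface.

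\begin{corollary}[The global clock is proper time]
In the construction of Theorem \ref{th:main}, the iteration of $F$ at which an event $e\in\cE$ occurs is
$$N\max_{x\in\Sigma}\tau\big((0,x),\Phi(e)\big)+O(N^{1-c}).$$
\end{corollary}
\begin{proof}
Under $F$ a pair fires as soon as both of its vertices exist. So this iteration is one plus the length of the longest chain that ends at $e$. The upper bound follows from Lemma \ref{lem:link}. For the lower bound, apply Lemma \ref{lem:lower} to $e$ and to the first step of a column next to a maximizing point $x$. \qed
\end{proof}

Next, the passage from grids to graphs cannot be avoided. Take a Cellular Automaton, synchronous or not, whose cells form a grid of mesh $O(1/N)$ in $\Sigma$, and whose events are the updates of these cells. Its immediate dependencies span a spatial distance $O(1/N)$. The following proposition excludes this.

\begin{proposition}[Long links are necessary]
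Consider any sequence of causal sets and maps that satisfies Definition \ref{def:limit}. Let $d_N$ be the largest spatial distance between an event of $\cE$ and one of its immediate predecessors. Then $Nd_N\to\infty$.
\end{proposition}
\begin{proof}
Fix distinct $x,x'\in\Sigma$, close enough that $\tau((0,x),(T,x'))>0$. The function $t\mapsto\tau((0,x),(t,x'))$ is continuous \cite{BEE} and vanishes at $0$. So for every $\varepsilon>0$ it takes a value in $(0,\varepsilon)$, at some $t$. By condition (ii), there are events $e_N,e'_N$ whose images tend to $(0,x)$ and $(t,x')$. By condition (i), $0<\ch(e_N,e'_N)\leq\varepsilon N$ for large $N$. Following a longest chain gives $\liminf Nd_N\geq d(x,x')/\varepsilon$. \qed
\end{proof}

Finally, causal invariance and a four-dimensional limit are not enough, by themselves, to single out Einstein's equations.

\begin{corollary}[Causal invariance does not imply Einstein]
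There is an interaction rule that has, among its continuum limits, a smooth four-dimensional space-time which solves the vacuum equations for no value of the cosmological constant.
\end{corollary}
\begin{proof}
The equation $\partial_tg=0$ is a relativistic field equation. Apply Theorem \ref{th:main} to the product of a time interval with the round $3$-sphere. Its Ricci tensor vanishes in the time direction but not in the spatial ones, so it is not proportional to the metric. \qed
\end{proof}

\section{Summary and future work}\label{sec:conclusion}

\noindent{\em Summary.} We asked whether a finite local rule can have general relativity as its continuum limit, when the geometry is read from the order of its events alone. It can. One rule serves for all closed orientable spatial topologies and all smooth vacuum solutions on compact slabs. Its causal sets have bounded degree, and they do not depend on the schedule. They do have a preferred frame, but it affects proper times and volumes only through corrections that decay as a power of the scale.

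Each of the three obstacles had its own remedy. Anisotropy is removed by rails, which offer more velocities at each level, and which are sparse enough to be disjoint in three dimensions. The speed of light is respected because the influence of points outside the light cone on a dissipative scheme is exponentially small, so that their messages can be left unread. The computation is absorbed by giving every tick a fixed number of steps, and making up the volume with ballast.

\medskip
\noindent{\em Future work.} Our initial graphs depend on a gauge, a duration and a range of values. A rule that chose its gauge and refined its columns by itself might produce the whole maximal development from the Cauchy data alone. The factor $\log N$ in the size of the graphs is probably removable. We have made no attempt to optimize $c$, and its best value would quantify how much violation of Lorentz invariance a bounded degree imposes. Our rule is irreversible, and a reversible one would be a step towards a quantum version. Above all, nothing here concerns small rules or unprepared graphs. Whether Einstein's equations can attract a large set of initial graphs, under a simple rule, remains open.

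\begin{thebibliography}{99}
\bibitem{ACM} P.~Arrighi, M.~Costes, L.~Maignan. Causal graph rewriting. arXiv:2609.25188, 2026.
\bibitem{AD} P.~Arrighi, G.~Dowek. Causal graph dynamics. arXiv:1202.1098, 2012.
\bibitem{BEE} J.~Beem, P.~Ehrlich, K.~Easley. {\em Global Lorentzian Geometry}, 2nd ed. Marcel Dekker, 1996.
\bibitem{BS} A.~Bernal, M.~S\'anchez. Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes. {\em Commun. Math. Phys.} 257, 2005.
\bibitem{Bolognesi} T.~Bolognesi. Causal sets from simple models of computation. arXiv:1004.3128, 2010.
\bibitem{BHS} L.~Bombelli, J.~Henson, R.~Sorkin. Discreteness without symmetry breaking: a theorem. arXiv:gr-qc/0605006, 2006.
\bibitem{BLMS} L.~Bombelli, J.~Lee, D.~Meyer, R.~Sorkin. Space-time as a causal set. {\em Phys. Rev. Lett.} 59, 1987.
\bibitem{BG} G.~Brightwell, R.~Gregory. Structure of random discrete spacetime. {\em Phys. Rev. Lett.} 66, 1991.
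\bibitem{BI} D.~Burago, S.~Ivanov. Uniform approximation of metrics by graphs. arXiv:1210.2435, 2012.
\bibitem{Squishy} Z.~Cai, K.~Chen, S.~Du, A.~Filtser, S.~Pettie, D.~Skora. The squishy grid problem. arXiv:2507.23105, 2025.
\bibitem{CB} Y.~Choquet-Bruhat. {\em General Relativity and the Einstein Equations}. Oxford University Press, 2009.
\bibitem{FM} A.~Fischer, J.~Marsden. The Einstein evolution equations as a first-order quasi-linear symmetric hyperbolic system, I. {\em Commun. Math. Phys.} 28, 1972.
\bibitem{Friedrich} H.~Friedrich. On the hyperbolicity of Einstein's and other gauge field equations. {\em Commun. Math. Phys.} 100, 1985.
\bibitem{Friedrichs} K.~O.~Friedrichs. Symmetric hyperbolic linear differential equations. {\em Comm. Pure Appl. Math.} 7, 1954.
\bibitem{Fritz} T.~Fritz. Velocity polytopes of periodic graphs and a no-go theorem for digital physics. arXiv:1109.1963, 2011.
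\bibitem{Gorard} J.~Gorard. Some relativistic and gravitational properties of the Wolfram model. arXiv:2004.14810, 2020.
\bibitem{GorardCauchy} J.~Gorard. Hypergraph discretization of the Cauchy problem in general relativity via Wolfram model evolution. arXiv:2102.09363, 2021.
\bibitem{Kahn} G.~Kahn. The semantics of a simple language for parallel programming. {\em IFIP Congress}, 1974.
\bibitem{Lafont} Y.~Lafont. Interaction nets. {\em POPL}, 1990.
\bibitem{Lamport} L.~Lamport. Time, clocks, and the ordering of events in a distributed system. {\em Commun. ACM} 21, 1978.
\bibitem{Leuenberger} G.~Leuenberger. Emergence of Minkowski-spacetime by simple deterministic graph rewriting. arXiv:2110.03388, 2021.
\bibitem{PPS} J.~Pach, R.~Pollack, J.~Spencer. Graph distance and Euclidean distance on the grid. In {\em Topics in Combinatorics and Graph Theory}. Physica, 1990.
\bibitem{PT} J.~Pach, G.~Tardos. Cutting a convex body into fat parts and approximating Euclidean distance by graph distances. arXiv:2609.20702, 2026.
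\bibitem{Strang} G.~Strang. Accurate partial difference methods II. Non-linear problems. {\em Numer. Math.} 6, 1964.
\bibitem{Taylor} M.~Taylor. {\em Partial Differential Equations III}. Springer, 1996.
\bibitem{Vitanyi} P.~Vit\'anyi. An optimal simulation of counter machines. {\em SIAM J. Comput.} 14, 1985.
\bibitem{NKS} S.~Wolfram. {\em A New Kind of Science}, Chapter 9. Wolfram Media, 2002.
\bibitem{Wolfram} S.~Wolfram. A class of models with the potential to represent fundamental physics. {\em Complex Systems} 29, 2020.
\end{thebibliography}

\end{document}
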